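\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Lf}{\widetilde L}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmess}{\lambda_0^{\mathrm{ess}}}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}

\title[Stochastic Completeness without Symmetry]{Volume Growth, Spectrum and Stochastic Completeness without Symmetry}
\author{Claude}
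\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Lenz and Wojciechowski characterized stochastic completeness of weakly spherically symmetric graphs by the divergence of a series of volume to boundary ratios. We extend their test to all locally finite weighted graphs: every stochastically incomplete graph has a stochastically incomplete one-dimensional model whose volume, boundary, curvature growth and edge density are no larger. It follows that antitrees are extremal for every prescribed bound on the spheres. In particular, $\sum r^2/|B_r|=\infty$ is the exact volume test in the combinatorial distance. We also obtain exact tests in terms of boundary and capacity, and optimal constants in bounds for the mean lifetime and the essential spectrum. An example shows that the models cannot be replaced by subgraphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks what the growth of distance spheres says about the heat flow on a graph with no symmetry. Our starting point is the series
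\begin{equation}\label{e:series}
\sum_{r=0}^\infty\frac{m(B_r)}{\partial B(r)},
\end{equation}
where $m(B_r)$ is the measure of a ball in the combinatorial distance and $\partial B(r)$ is the weight of the edges leaving it. Extending \cite{Woj}, Keller, Lenz and Wojciechowski \cite{KLW} proved that a weakly spherically symmetric graph is stochastically complete exactly when \eqref{e:series} diverges, and that convergence forces discrete spectrum. They reached other graphs through bounds on the curvatures at every vertex. For general graphs, divergence of \eqref{e:series} does not imply stochastic completeness, as Huang \cite{Hu} showed following B\"ar and Bessa \cite{BB}.

We show that the series does govern general graphs, provided that it is evaluated on certain weighted half-lines, which we call the models of the graph. For arbitrary locally finite weighted graphs we prove:
\begin{itemize}
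\item If the series diverges for every model, then the graph is stochastically complete (Theorem~\ref{t:main} in Section~\ref{s:models}).
\item Every transient graph has a model whose random walk spends, on average, no more time in any sphere (Theorem~\ref{t:occupation} in Section~\ref{s:models}).
\item Divergence of the series on every subgraph is not sufficient (Theorem~\ref{t:subgraph} in Section~\ref{s:subgraphs}).
\item The partial sums of \eqref{e:series} bound the bottom of the essential spectrum from above (Theorem~\ref{t:spectrum} in Section~\ref{s:spectrum}).
\end{itemize}
Theorem~\ref{t:main} contains the sufficient conditions for stochastic completeness in \cite[Theorems~5 and~6]{KLW}. It is the best possible criterion among those based on one-sided bounds of the kind that define a model, see Corollary~\ref{c:classes}.

The consequences are most concrete for unweighted graphs with the counting measure. Here, there are stochastically incomplete antitrees with $|B_r|\le Cr^{3+\eps}$ \cite{Woj,KLW}, while Grigor'yan, Huang and Masamune \cite[Theorem~1.4]{GHM} proved that $|B_r|\le Cr^3$ implies stochastic completeness. We determine the exact borderline:
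\begin{itemize}
\item A stochastically incomplete graph with prescribed sphere sizes exists if and only if some antitree with spheres no larger than these is stochastically incomplete (Theorem~\ref{t:antitree} in Section~\ref{s:applications}).
\item For any non-decreasing $f$, the bound $|B_r|\le f(r)$ for large $r$ forces stochastic completeness if and only if $\sum r^2/f(r)=\infty$. There are equally exact tests for spheres, boundaries and capacities (Theorem~\ref{t:tests} in Section~\ref{s:applications}).
\item The lifetime $\zeta$ of the random walk and the graph Laplacian $\Delta$ satisfy
\[
\E\zeta\ge\frac19\sum_{r=1}^\infty\frac{r^2}{|B_r|},\qquad
\lmess(\Delta)\le\frac{27}{4}\limsup_{r\to\infty}\frac{|B_r|}{r^3},
\]
and both constants are optimal (Corollaries~\ref{c:lifetime} and~\ref{c:brooks}).
\end{itemize}

Much of the work since \cite{KLW} has used intrinsic metrics. In such metrics, Grigor'yan's volume test \cite{Gri} was established for graphs by Folz \cite{Fo} and, in greater generality, by Huang, Keller and Schmidt \cite{HKS}. Gu, Hao, Huang and Sun \cite{GHHS2} recently replaced volume by capacity, and Ding, Huang, Liu and Zhou \cite{DHLZ} extended this to regular Dirichlet forms. Intrinsic metrics can also handle regular bounds such as $|B_r|\le Cr^3\log r$, and we claim no novelty for these. They do not yield our test: Example~\ref{ex:intrinsic} is a graph with $\sum r^2/|B_r|=\infty$ on which these criteria fail for every intrinsic metric.

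From \cite{GHHS1,GHHS2} we take the idea of decomposing the current of a Dirichlet resolvent into paths and retaining the paths which reach the boundary, together with an estimate for capacities. The new step is to take geometric means at the last exit of these paths from each ball. This produces a single half-line which obeys all the geometric constraints at once, with no loss in the constants.

Section~\ref{s:setup} fixes the notation. Each of Sections~\ref{s:models}, \ref{s:subgraphs} and~\ref{s:spectrum} states its theorems first and then proves them. Section~\ref{s:applications} treats the graph Laplacian, using a discrete Hardy inequality which is proved in Appendix~\ref{s:appendix}.

\section{The set up and basic facts}\label{s:setup}

A \emph{weighted graph} $(V,b,m)$ consists of a countably infinite set $V$, a symmetric function $b:V\times V\to[0,\infty)$ vanishing on the diagonal, and a measure $m:V\to(0,\infty)$. All graphs are connected and locally finite and come with a root $x_0$. We write
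\[
\Lf f(x)=\frac1{m(x)}\sum_{y}b(x,y)(f(x)-f(y)),\qquad
Q(f)=\frac12\sum_{x,y}b(x,y)(f(x)-f(y))^2 .
\]
Let $L$ be the Friedrichs extension in $\ell^2(V,m)$ of the restriction of $\Lf$ to the finitely supported functions $C_c(V)$, and let $p_t$ be its heat kernel. The graph is \emph{stochastically complete} if $\sum_xp_t(x_0,x)m(x)=1$ for some, equivalently all, $t>0$. This sum is the probability that the lifetime $\zeta$ of the random walk started at $x_0$ exceeds $t$. For $\al\ge0$ let
\[
g_\al(x)=\int_0^\infty e^{-\al t}p_t(x_0,x)\,dt .
\]
Then $\E\zeta=\sum_x g_0(x)m(x)$, and the graph is \emph{transient} if $g_0$ is finite. Set
\[
h_0=1,\qquad h_\al=1-\al\sum_xg_\al(x)m(x)=\E e^{-\al\zeta}\quad(\al>0).
\]
For $\al>0$, stochastic incompleteness is equivalent to $h_\al>0$.

Let $S_r$ and $B_r$ be the sphere and the ball of radius $r$ about $x_0$ in the combinatorial distance. The solution $u_N$ of
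\begin{equation}\label{e:dirichlet}
(\Lf+\al)u_N=\frac{1_{\{x_0\}}}{m(x_0)}\ \text{ on }B_N,\qquad u_N=0\ \text{ outside }B_N
\end{equation}
is strictly positive on $B_N$ and increases to $g_\al$ as $N\to\infty$. For these facts see \cite{KL1}.

As in \cite{KLW}, the outer and inner \emph{curvatures} at $x\in S_r$ and the \emph{boundary} of $B_r$ are
\[
\ka_\pm(x)=\frac1{m(x)}\sum_{y\in S_{r\pm1}}b(x,y),\qquad
\partial B(r)=\sum_{x\in S_r}\sum_{y\in S_{r+1}}b(x,y).
\]
The graph is \emph{weakly spherically symmetric} if $\ka_\pm$ are constant on spheres.

\begin{proposition}\label{p:KLW}\emph{(The symmetric case, \cite[Theorem~5]{KLW})}
A weakly spherically symmetric graph is stochastically complete if and only if \eqref{e:series} diverges.
\end{proposition}

On such a graph, solving \eqref{e:dirichlet} shows that $g_0=\sum_{k\ge r}1/\partial B(k)$ on $S_r$. Hence the sum \eqref{e:series} equals $\E\zeta$.

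The \emph{capacity} of a finite set $A$ is $\cp(A)=\inf\{Q(f)\mid f\in C_c(V),\ f=1\text{ on }A\}$. On any graph, spherically symmetric test functions give the Nash-Williams inequality
\begin{equation}\label{e:NW}
\frac1{\cp(B_r)}\ge\sum_{k\ge r}\frac1{\partial B(k)} .
\end{equation}

\begin{remark}
A potential $c\ge0$ is allowed in \cite{KLW}. By \cite[Theorem~1]{KL1}, the graph $(V,b,c,m)$ is stochastically incomplete at infinity exactly when $m\Lf v+(c+m)v=0$ has a bounded positive solution. This is the same as stochastic incompleteness of $(V,b,m+c)$, compare \cite{MS} and \cite[Proposition~7.8]{BHSW}. Our criteria therefore apply with a potential after replacing $m$ by $m+c$.
\end{remark}

\section{Stochastic completeness and models}\label{s:models}

\subsection{Notations and definitions}

For a weighted graph and $r\in\N_0$ let
\[
K_\pm(r)=\max_{S_r}\ka_\pm,\qquad k_-(r)=\min_{S_r}\ka_-,\qquad
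\delta(r)=\max_{x\in S_r,\,y\in S_{r+1}}\frac{b(x,y)}{m(x)m(y)} .
\]
We call $\delta$ the \emph{edge density}. It is identically $1$ for unweighted graphs with the counting measure.

A \emph{half-line} $H=(\mu,\beta)$ is the graph on $\N_0$ with root $0$, measure $\mu_r>0$ at $r$, and an edge of weight $\beta_r>0$ between $r$ and $r+1$. Its curvatures are $\ka_+(r)=\beta_r/\mu_r$ and $\ka_-(r+1)=\beta_r/\mu_{r+1}$, and its series \eqref{e:series} is
\[
a(H)=\sum_{r=0}^\infty\frac{\mu_0+\dots+\mu_r}{\beta_r}=\sum_{r=0}^\infty\mu_r\sum_{k\ge r}\frac1{\beta_k}.
\]

\begin{definition}
A half-line $(\mu,\beta)$ is a \emph{model} of $(V,b,m)$ if $\mu_0=m(x_0)$ and, for all $r\in\N_0$,
\begin{itemize}
\item[(M1)] $\mu_r\le m(S_r)$ and $\beta_r\le\partial B(r)$,
\item[(M2)] $\beta_r/\mu_r\le K_+(r)$ and $k_-(r+1)\le\beta_r/\mu_{r+1}\le K_-(r+1)$,
\item[(M3)] $\beta_r/(\mu_r\mu_{r+1})\le\delta(r)$.
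\end{itemize}
\end{definition}

The choice $\mu_r=m(S_r)$, $\beta_r=\partial B(r)$ always gives a model, and its series is \eqref{e:series}. The other models allow for heat which escapes through only a part of each sphere.

\subsection{Theorems and remarks}

\begin{theorem}\label{t:main}\emph{(Series criterion for general graphs)}
If $a(H)=\infty$ for every model $H$ of a weighted graph, then the graph is stochastically complete. Equivalently, every stochastically incomplete graph has a stochastically incomplete model.
\end{theorem}

This follows from a comparison which holds sphere by sphere.

\begin{theorem}\label{t:occupation}\emph{(Comparison of occupation times)}
Suppose that $\al=0$ and $(V,b,m)$ is transient, or that $\al>0$ and $(V,b,m)$ is stochastically incomplete. Let
\[
\tau_r=\frac1{h_\al}\sum_{x\in S_r}g_\al(x)m(x).
\]
Then there is a model $(\mu,\beta)$ such that
\begin{equation}\label{e:occupation}
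\mu_r\sum_{k\ge r}\frac1{\beta_k}\le\tau_r\qquad\text{for all }r\in\N_0 .
\end{equation}
Moreover, for all $r\in\N$,
\begin{equation}\label{e:capacity}
\cp(B_r)\ge\sum_{k=0}^{r-1}\frac1{\delta(k)\tau_k\tau_{k+1}} .
\end{equation}
\end{theorem}

A half-line is itself a graph, and a model inherits all bounds of the following kind. Thus Theorem~\ref{t:main} and Proposition~\ref{p:KLW} give an equivalence.

\begin{corollary}\label{c:classes}
Prescribe any collection of upper bounds for $m(S_r)$, $m(B_r)$, $\partial B(r)$, $K_\pm(r)$, $\delta(r)$ and lower bounds for $k_-(r)$. All weighted graphs obeying these bounds are stochastically complete if and only if $a(H)=\infty$ for all half-lines $H$ obeying them.
\end{corollary}

\begin{remarks}
(a) On a weakly spherically symmetric graph, and so on a half-line,
\[
\frac{m(S_r)}{\partial B(k)}=\frac{\ka_-(r+1)\cdots\ka_-(k)}{\ka_+(r)\cdots\ka_+(k)}\qquad(r\le k).
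\]
Suppose that a graph has weaker curvature growth than a weakly spherically symmetric one, that is, $K_+\le\ka_+^{\mathrm{sym}}$ and $k_-\ge\ka_-^{\mathrm{sym}}$. By (M2), the series of each of its models then dominates that of the symmetric graph. In this way Theorem~\ref{t:main} contains the completeness statements of \cite[Theorems~5 and~6]{KLW}. These use only (M2), whereas the volume test of Section~\ref{s:applications} uses only (M1) and (M3).

(b) For $\al=0$, the two sides of \eqref{e:occupation} are the mean times which the two random walks spend at distance $r$ from the root. By (a), equality holds when the graph is weakly spherically symmetric.

(c) For an individual graph, Theorem~\ref{t:main} is a sufficient condition. The equivalence in Corollary~\ref{c:classes} concerns classes of graphs.
\end{remarks}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:occupation}}

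Assume the hypotheses of Theorem~\ref{t:occupation} and fix $N\in\N$. With $u_N$ from \eqref{e:dirichlet}, we have
\[
h:=\sum_{x\in B_N}m(x)\Lf u_N(x)=1-\al\sum_xu_N(x)m(x)\ge h_\al>0 .
\]
Put
\[
u=\frac{u_N}{h},\qquad \sigma_r=\sum_{x\in S_r}u(x)m(x)\le\tau_r,\qquad
\theta(x,y)=b(x,y)(u(x)-u(y))_+ .
\]
The divergence $\sum_y(\theta(x,y)-\theta(y,x))=m(x)\Lf u(x)$ is non-positive for $x\ne x_0$. Its sum over $B_N$ is $1$, so its sum over $S_{N+1}$ is $-1$. The following decomposition is classical, see \cite{LP} and, in this setting, \cite{GHHS2}.

\begin{lemma}\label{l:paths}\emph{(Path decomposition)}
There are finitely many paths $\gamma$ starting at $x_0$, along which $u$ strictly decreases, and weights $w(\gamma)>0$, such that $\theta(x,y)$ is the total weight of the paths stepping from $x$ to $y$. The paths which end in $S_{N+1}$ have total weight $1$.
\end{lemma}

\begin{proof}
The directed edges with $\theta>0$ are finite in number and form no cycle. Take a maximal directed path among them. Its first vertex has no incoming edge, hence positive divergence, and so is $x_0$. Its last vertex has no outgoing edge. Subtract along the path the minimum of $\theta$ on it. This removes an edge and keeps the divergence non-positive away from $x_0$. Repeat until nothing is left. The total weight of the paths ending at $x\neq x_0$ is then minus the original divergence at $x$, which gives the last claim.
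\end{proof}

The weights thus define a probability measure $\PP$ on the paths ending in $S_{N+1}$. For $0\le r\le N$, let $(X_r,Y_{r+1})$ be the \emph{last} step of the random path from $S_r$ to $S_{r+1}$. For $r<N$, the vertex $X_{r+1}$ does not come before $Y_{r+1}$, so
\begin{equation}\label{e:order}
u(X_r)>u(Y_{r+1})\ge u(X_{r+1})>0 .
\end{equation}

For a positive random variable $A$ with finitely many values, let $\G[A]=\exp\E\log A$ be its geometric mean. It is monotone and multiplicative, and
\[
\G[A]\le\E A,\qquad \G[A]+\G[A']\le\G[A+A'] .
\]
The second inequality follows by applying the first to $A/(A+A')$ and $A'/(A+A')$. For $0\le r\le N$ and $U>0$ define
\[
U_r=\G[u(X_r)],\qquad M_r(U)=\min\Big\{m(S_r),\frac{\sigma_r}{U}\Big\}.
\]

\begin{lemma}\label{l:volume}\emph{(Effective volume of a sphere)}
Let $Z$ be a random vertex of $S_r$, $r\le N$, with law $\nu$. If $\G[u(Z)]\ge U_r$, then $\G[m(Z)/\nu(Z)]\le M_r(U_r)$.
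\end{lemma}

\begin{proof}
We have $\G[m(Z)/\nu(Z)]\le\E[m(Z)/\nu(Z)]\le m(S_r)$. In the same way,
\[
U_r\,\G[m(Z)/\nu(Z)]\le\G[u(Z)m(Z)/\nu(Z)]\le\sigma_r .\qedhere
\]
\end{proof}

The upper bounds on $\beta_r$ in (M1)--(M3) say that $\beta_r\le\Phi_r(\mu_r,\mu_{r+1})$, where
\[
\Phi_r(s,t)=\min\{\partial B(r),\ K_+(r)s,\ K_-(r+1)t,\ \delta(r)st\}.
\]

\begin{lemma}\label{l:boundary}\emph{(Effective boundary of a ball)}
For $r<N$ we have $U_r>U_{r+1}$ and
\[
\frac1{U_r-U_{r+1}}\le\Phi_r\big(M_r(U_r),M_{r+1}(U_{r+1})\big).
\]
\end{lemma}

\begin{proof}
Write $(X,Y)=(X_r,Y_{r+1})$. Let $\pi$ be the law of this pair and $\nu,\nu'$ its marginals. By Lemma~\ref{l:paths}, $\pi\le\theta$. Together with \eqref{e:order}, this gives
\[
u(X_r)\ge u(X_{r+1})+\frac{\pi(X,Y)}{b(X,Y)},\qquad\text{hence}\qquad
U_r-U_{r+1}\ge\G\Big[\frac{\pi(X,Y)}{b(X,Y)}\Big]>0 .
\]
Therefore, for non-negative functions $f,f'$ with $f(X)>0$ and $f'(Y)>0$,
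\[
\frac{\G[f(X)]\,\G[f'(Y)]}{U_r-U_{r+1}}
\le\E\,\frac{b(X,Y)f(X)f'(Y)}{\pi(X,Y)}
\le\sum_{x\in S_r}\sum_{y\in S_{r+1}}b(x,y)f(x)f'(y).
\]
Take for $(f,f')$ the pairs $(1,1)$, $(\nu/m,1)$, $(1,\nu'/m)$ and $(\nu/m,\nu'/m)$. The right hand side is then at most $\partial B(r)$, $K_+(r)$, $K_-(r+1)$ and $\delta(r)$, respectively. Lemma~\ref{l:volume} applies to $X$ and, by \eqref{e:order}, to $Y$. This yields the four required bounds.
\end{proof}

To achieve the lower bound in (M2) as well, we have to take account of the current flowing back towards the root.

\begin{lemma}\label{l:inner}\emph{(Inner curvature estimates)}
Let $r<N$ and $k=k_-(r+1)$. Then
\begin{align}
1+k\sigma_{r+1}&\le K_+(r)\sigma_r,\label{e:inner1}\\
kU_{r+1}+\frac1{M_{r+1}(U_{r+1})}&\le\delta(r)\sigma_r.\label{e:inner2}
\end{align}
\end{lemma}

\begin{proof}
For $y\in S_{r+1}$ let
\[
\phi(y)=\sum_{x\in S_r}b(x,y)(u(x)-u(y))=\sum_{x\in S_r}(\theta(x,y)-\theta(y,x)).
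\]
We claim that, for $t\ge0$,
\begin{equation}\label{e:tail}
\sum_{y\in S_{r+1},\ u(y)>t}\phi(y)\ge\PP(u(Y_{r+1})>t).
\end{equation}
Consider any path $\gamma$ of Lemma~\ref{l:paths}. Its steps between $S_r$ and $S_{r+1}$ alternate in direction, beginning with an outward step. Since $u$ decreases along $\gamma$, those steps whose vertex in $S_{r+1}$ satisfies $u>t$ form an initial segment of this sequence. Hence $\gamma$ contributes $0$ or $w(\gamma)$ to the left hand side of \eqref{e:tail}. If $\gamma$ ends in $S_{N+1}$ and $u(Y_{r+1})>t$, then all the steps are counted and the last one is outward, so the contribution is $w(\gamma)$. This proves \eqref{e:tail}.

Taking $t=0$ gives \eqref{e:inner1}, because
\[
1\le\sum_{S_{r+1}}\phi=\sum_{S_r}\ka_+um-\sum_{S_{r+1}}\ka_-um\le K_+(r)\sigma_r-k\sigma_{r+1}.
\]

Now list $S_{r+1}$ in order of non-increasing $u$. Give each vertex $y$ in turn the mass $\phi(y)_+$ until the total reaches $1$, reducing the last mass as necessary. This defines a probability measure $\nu\le\phi_+$. Let $Z$ have law $\nu$. The probability that $u(Z)>t$ is $\min\{1,\sum_{u(y)>t}\phi(y)_+\}$. So, by \eqref{e:tail}, $u(Z)$ stochastically dominates $u(Y_{r+1})$, and therefore $\G[u(Z)]\ge U_{r+1}$. Furthermore,
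\[
ku(Z)+\frac{\nu(Z)}{m(Z)}\le\ka_-(Z)u(Z)+\frac{\phi(Z)}{m(Z)}
=\sum_{x\in S_r}\frac{b(x,Z)}{m(Z)}u(x)\le\delta(r)\sigma_r .
\]
Taking geometric means and using Lemma~\ref{l:volume} gives \eqref{e:inner2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:occupation}]
Set $R_N=U_N$ and $\mu_N=M_N(R_N)$. For $r=N-1,\dots,0$ define
\[
\beta_r=\max\Big\{\frac1{U_r-U_{r+1}},\ k_-(r+1)\mu_{r+1}\Big\},\quad
R_r=R_{r+1}+\frac1{\beta_r},\quad \mu_r=M_r(R_r).
\]
By induction $R_r\le U_r$, and so $M_r(U_r)\le\mu_r\le m(S_r)$. Since $U_0=u(x_0)$, this gives $\mu_0=m(x_0)$. Also,
\begin{equation}\label{e:finite}
\mu_r\sum_{k=r}^{N-1}\frac1{\beta_k}\le\mu_rR_r\le\sigma_r\le\tau_r .
\end{equation}
The lower bound in (M2) holds by construction.

We show that $\beta_r\le\Phi_r(\mu_r,\mu_{r+1})$. If $\beta_r=1/(U_r-U_{r+1})$, this follows from Lemma~\ref{l:boundary}, as $\Phi_r$ is non-decreasing in both variables. Otherwise, $\beta_r=k\mu_{r+1}$ with $k=k_-(r+1)$. Then $\beta_r\le K_-(r+1)\mu_{r+1}$ and
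\[
\beta_r\le km(S_{r+1})\le\partial B(r)\le K_+(r)m(S_r).
\]
By \eqref{e:inner1},
\[
\beta_rR_r=1+k\mu_{r+1}R_{r+1}\le1+k\sigma_{r+1}\le K_+(r)\sigma_r .
\]
The last two displays give $\beta_r\le K_+(r)\mu_r$. Finally, $k\le\delta(r)m(S_r)$ and, by \eqref{e:inner2},
\[
kR_r=kR_{r+1}+\frac1{\mu_{r+1}}\le kU_{r+1}+\frac1{M_{r+1}(U_{r+1})}\le\delta(r)\sigma_r .
\]
Hence $k\le\delta(r)\mu_r$, which is (M3).

Now let $N\to\infty$. By \eqref{e:finite} and the bounds just proved,
\[
\frac{m(x_0)}{\tau_0}\le\beta_r\le\partial B(r),\qquad
\frac{\beta_r}{K_+(r)}\le\mu_r\le m(S_r)\qquad(r<N).
\]
So, along a diagonal subsequence, all $\beta_r$ and $\mu_r$ converge to positive limits. These limits form a model, and \eqref{e:finite} gives \eqref{e:occupation}.

To prove \eqref{e:capacity}, let $f\in C_c(V)$ equal $1$ on $B_r$, and choose $N>r$ with $f=0$ outside $B_N$. Let $\gamma_r$ be the part of the random path from $X_r$ onwards. Along $\gamma_r$, the function $f$ goes from $1$ to $0$ and $u$ goes from $u(X_r)$ to $0$. Lemma~\ref{l:paths} and the Cauchy--Schwarz inequality give the capacity estimate of \cite{GHHS2},
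\[
Q(f)\ge\sum_{\theta(x,y)>0}\theta(x,y)\frac{(f(x)-f(y))^2}{u(x)-u(y)}
\ge\E\sum_{(x,y)\in\gamma_r}\frac{(f(x)-f(y))^2}{u(x)-u(y)}\ge\E\frac1{u(X_r)} .
\]
The last quantity is at least $1/U_r$. By Lemma~\ref{l:boundary},
\[
\frac1{U_{k+1}}-\frac1{U_k}=\frac{U_k-U_{k+1}}{U_kU_{k+1}}\ge\frac1{\delta(k)\sigma_k\sigma_{k+1}}\ge\frac1{\delta(k)\tau_k\tau_{k+1}} .
\]
Summing over $k<r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let the graph be stochastically incomplete. Theorem~\ref{t:occupation} with $\al=1$ gives a model $H$ with
\[
a(H)\le\sum_r\tau_r=\frac{1-h_1}{h_1}<\infty .
\]
By Proposition~\ref{p:KLW}, $H$ is stochastically incomplete.
\end{proof}

\section{The series on subgraphs}\label{s:subgraphs}

\subsection{Notations and definitions}

For $W\subseteq V$ let $W_r=W\cap S_r$ and
\[
\partial_W(r)=\sum_{x\in W_r}\sum_{y\in W_{r+1}}b(x,y).
\]
The restriction of \eqref{e:series} to $W$ is $\sum_r m(W\cap B_r)/\partial_W(r)$. A positive number divided by $0$ is read as $\infty$.

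\subsection{Theorem and remarks}

The counterexamples of \cite{BB,Hu} are obtained by gluing a large piece to a stochastically incomplete symmetric one, and the series converges once the large piece is discarded. This suggests a simpler form of Theorem~\ref{t:main}, namely that every stochastically incomplete graph has a subset on which the restricted series converges. That statement is false.

\begin{theorem}\label{t:subgraph}\emph{(Subgraphs do not suffice)}
There is a weighted graph with $\E\zeta<\infty$ such that
\[
\sum_{r\ge n}\frac{m(W_r)}{\partial_W(r)}=\infty
\]
for all $n\in\N_0$ and all $W\subseteq V$ which meet every sphere $S_r$ with $r\ge n$.
\end{theorem}

\begin{remark}
The construction uses a random variable with infinite mean, as in the St.~Petersburg game. It relies on the freedom to choose $b$ and $m$, and we do not know whether there is an unweighted example.
\end{remark}

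\subsection{Proof of Theorem~\ref{t:subgraph}}

Let $\xi,\xi_1,\xi_2,\dots$ be independent $\N_0$-valued random variables, each with $\PP(\xi\ge k)=1/(k+1)$ for $k\in\N_0$. Let $D_r=\sum_{i=1}^r\min\{\xi_i,i\}$. Define
\[
V=\{(r,d)\in\N_0^2\mid\PP(D_r=d)>0\},\qquad x_0=(0,0),
\]
and
\[
\eta(r,d)=\begin{cases}\eta_r:=1/(r\log^2r)&\text{if }r\ge3\text{ and }d\ge\frac15r\log r,\\ 1&\text{otherwise.}\end{cases}
\]
With $\ell=\lfloor r^{1/4}\rfloor$, we have $D_r\ge\sum_{\ell<i\le r}\min\{\xi_i,\ell\}$. This sum has mean $(\frac14+o(1))r\log r$, and its terms lie in $[0,\ell]$. For large $r$, Hoeffding's inequality gives
\[
\PP(D_r<\tfrac15r\log r)\le\exp\Big(-\frac{2r^2}{r\ell^2}\Big)\le e^{-\sqrt r}.
\]
Consequently, $\sum_r\E\,\eta(r,D_r)<\infty$.

Set
\[
v(r,d)=\frac{4^d\,\PP(D_r=d)}{\Lambda_r},\qquad m(r,d)=\Lambda_r4^{-d}\eta(r,d),
\]
where the $\Lambda_r>0$ are chosen successively so that $\max v(r+1,\cdot)\le\frac12\min v(r,\cdot)$. Only consecutive levels are joined by edges, with weights
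\[
b\big((r,d),(r+1,d')\big)=\frac{\PP(D_r=d,\ D_{r+1}=d')}{v(r,d)-v(r+1,d')}
\le2\Lambda_r4^{-d}\,\PP(D_{r+1}-D_r=d'-d).
\]
The graph is connected and locally finite, and $S_r$ is the $r$-th level. By construction, $m\Lf v=1_{\{x_0\}}$. The minimum principle applied to \eqref{e:dirichlet} gives $g_0\le v$. Hence
\[
\E\zeta\le\sum_xv(x)m(x)=\sum_r\E\,\eta(r,D_r)<\infty .
\]

Now let $W$ be as in the theorem and let $d_r=\min\{d\mid(r,d)\in W\}$ for $r\ge n$. Since $\PP(\xi\ge k-1)\le2\PP(\xi\ge k)$ for all integers $k$,
\[
\partial_W(r)\le2\Lambda_r\sum_{i=0}^\infty4^{-d_r-i}\,\PP(\xi\ge d_{r+1}-d_r-i)
\le\frac{4\Lambda_r4^{-d_r}}{1+(d_{r+1}-d_r)_+}.
\]
As $m(W_r)\ge m(r,d_r)$, it follows that
\[
\frac{m(W_r)}{\partial_W(r)}\ge\frac14\,\eta(r,d_r)\big(1+(d_{r+1}-d_r)_+\big).
\]
If $\eta(r,d_r)=1$ infinitely often, then the series diverges. Otherwise, there is $n'\ge\max\{n,3\}$ with $d_r\ge\frac15r\log r$ for $r\ge n'$. Summing by parts and using $\eta_{r-1}-\eta_r\ge\eta_r/r$, we get
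\[
\sum_{r=n'}^N\eta_r(d_{r+1}-d_r)\ge-\eta_{n'}d_{n'}+\sum_{r=n'+1}^N(\eta_{r-1}-\eta_r)d_r
\ge-\eta_{n'}d_{n'}+\sum_{r=n'+1}^N\frac1{5r\log r}.
\]
This tends to infinity with $N$, so the series diverges in this case too.\qed

\section{Spectral estimates}\label{s:spectrum}

\subsection{Notations and definitions}

Let $\lm_0(L)$ and $\lmess(L)$ be the bottoms of the spectrum and of the essential spectrum, with $\lmess(L)=\infty$ if the spectrum is discrete. Denote the partial sums of \eqref{e:series} by
\[
A_N=\sum_{r=0}^N\frac{m(B_r)}{\partial B(r)} .
\]

\subsection{Theorem and remarks}

For weakly spherically symmetric graphs, \cite[Theorem~3]{KLW} states that $\lm_0(L)\ge1/\sup_NA_N$ and that the spectrum is discrete if $A_N$ is bounded. In the opposite direction no symmetry is needed.

\begin{theorem}\label{t:spectrum}\emph{(Partial sums and spectrum)}
For every weighted graph and $N\in\N_0$,
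\[
\lm_0(L)A_N\le1+\frac14\log\frac{m(B_N)}{m(x_0)} .
\]
If $m(V)=\infty$, then
\[
\lmess(L)\le\frac14\liminf_{N\to\infty}\frac{\log m(B_N)}{A_N}.
\]
\end{theorem}

\begin{remark}
This is an estimate of the type of Brooks \cite{Br}. Versions for intrinsic metrics are found in \cite{HKW}. The antitree in Corollary~\ref{c:brooks} shows that the constant $1/4$ is optimal. The proof adapts the Riccati technique of oscillation theory, see \cite{Hi}.
\end{remark}

\subsection{Proof of Theorem~\ref{t:spectrum}}

We use the Allegretto--Piepenbrink theorem \cite[Theorem~3.1]{HK}. It states that $\lm\le\lm_0(L)$ if and only if there is $v>0$ with $\Lf v=\lm v$, if and only if there is $v>0$ with $\Lf v\ge\lm v$.

Suppose that $\lm>0$ and $n\in\N_0$ satisfy
\begin{equation}\label{e:outside}
Q(f)\ge\lm\sum_{r\ge n}\sum_{x\in S_r}f(x)^2m(x)\qquad\text{for all }f\in C_c(V),
\end{equation}
and let $T_r=\sum_{j=n}^rm(S_j)$. We claim that, for $N\ge n$,
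\begin{equation}\label{e:riccati}
\lm\sum_{r=n}^N\frac{T_r}{\partial B(r)}\le1+\frac14\log\frac{T_N}{T_n}.
\end{equation}
Apply \eqref{e:outside} to spherically symmetric functions which are constant on $B_n$. This shows that the half-line $\{n,n+1,\dots\}$ with measure $m(S_r)$ and weights $\partial B(r)$ has bottom of the spectrum at least $\lm$. It therefore carries a positive solution $v$ for the value $\lm$. Summing the equation gives
\[
\partial B(r)(v_r-v_{r+1})=\lm T_r\bar v_r,\qquad\text{where }\ \bar v_r=\frac1{T_r}\sum_{j=n}^rm(S_j)v_j .
\]
In particular, $v$ is strictly decreasing. Let $z_r=v_r/\bar v_r$ and $z_r'=v_{r+1}/\bar v_r$. Then $z_n=1$, the numbers $z'_r$ and $z_{r+1}$ lie in $(0,1)$, and $z_r-z_r'=\lm T_r/\partial B(r)$. From $T_{r+1}(\bar v_{r+1}-v_{r+1})=T_r(\bar v_r-v_{r+1})$ we obtain
\[
\frac{z_{r+1}}{1-z_{r+1}}=\frac{T_{r+1}}{T_r}\cdot\frac{z_r'}{1-z_r'} .
\]
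The function $\log(z/(1-z))$ has derivative at least $4$, so $z_{r+1}-z_r'\le\frac14\log(T_{r+1}/T_r)$. The left hand side of \eqref{e:riccati} equals $1-z_N'+\sum_{r=n}^{N-1}(z_{r+1}-z_r')$, and the claim follows. The case $n=0$ is the first assertion of the theorem.

Now let $m(V)=\infty$ and $0<\lm<\lmess(L)$. Non-zero constants are not in $\ell^2(V,m)$, so $0$ is not an eigenvalue and thus not in the spectrum. By the spectral theorem, $L^{-1/2}$ is the sum of an operator of finite rank and an operator of norm less than $\lm^{-1/2}$. Hence $\|1_{V\setminus B_{n-1}}L^{-1/2}\|\le\lm^{-1/2}$ for large $n$, which gives \eqref{e:outside}. Since $T_r/m(B_r)\to1$ and $m(B_N)\to\infty$, \eqref{e:riccati} yields $\limsup_NA_N/\log m(B_N)\le1/(4\lm)$. Letting $\lm$ increase to $\lmess(L)$ finishes the proof.\qed

\section{Applications to graph Laplacians}\label{s:applications}

In this section, an \emph{unweighted graph} has $b$ with values in $\{0,1\}$ and $m\equiv1$, and we write $\Delta$ for $L$. The \emph{antitree} with sphere sizes $t_0=1,t_1,t_2,\dots$ has all possible edges between consecutive spheres. By Proposition~\ref{p:KLW}, it is stochastically incomplete exactly when
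\begin{equation}\label{e:antitree}
\sum_{r=0}^\infty\frac{t_0+\dots+t_r}{t_rt_{r+1}}<\infty .
\end{equation}

\begin{theorem}\label{t:antitree}\emph{(Antitrees are extremal)}
Let $s_0=1,s_1,s_2,\dots$ be positive integers. The following are equivalent:
\begin{itemize}
\item[(i)] Some unweighted graph with $|S_r|=s_r$ for all $r$ is stochastically incomplete.
\item[(ii)] Some unweighted graph with $|S_r|\le s_r$ for all $r$ is stochastically incomplete.
\item[(iii)] There are positive integers $t_r\le s_r$ satisfying \eqref{e:antitree}.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii) and take a model $H=(\mu,\beta)$ with $a(H)<\infty$. Since $\beta_r\le\mu_r\mu_{r+1}$, the real numbers $\mu_r\le s_r$ satisfy \eqref{e:antitree}. The $r$-th term of that series is at least $1/\mu_{r+1}$, so $\mu_r\to\infty$. Hence $t_r=\lceil\mu_r\rceil\le s_r$ is comparable to $\mu_r$, and (iii) follows.

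Assume (iii). Again $t_r\to\infty$, say $t_r\ge2$ for $r\ge n$. Lowering $t_r$ by one for $r\ge n$ preserves \eqref{e:antitree}, so we may assume $t_r<s_r$ for $r\ge n$. Add $s_r-t_r$ new vertices to the $r$-th level of the antitree. Join each of them to one vertex of level $r-1$, chosen to be a new vertex if $r>n$. The resulting graph has $|S_r|=s_r$, and only finitely many edges join old and new vertices. A graph is stochastically incomplete if it has a stochastically incomplete induced subgraph $W$ on which $\frac1{m(x)}\sum_{y\notin W}b(x,y)$ is bounded, see \cite{KL1} or \cite[Theorem~4.1]{Hu}. This gives (i).
\end{proof}

We turn to explicit tests. Their sufficiency holds for all graphs of bounded edge density.

\begin{theorem}\label{t:tests}\emph{(Exact growth tests)}
A weighted graph with $\sup_r\delta(r)<\infty$ is stochastically complete if one of the series
\[
\sum_{r\ge1}\frac{r^2}{m(B_r)},\qquad
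\sum_{r\ge1}\frac{r}{\max_{k\le r}m(S_k)},\qquad
\sum_{r\ge1}\sqrt{\frac{r}{\cp(B_r)}},\qquad
\sum_{r\ge1}\frac{r}{\sqrt{\partial B(r)}}
\]
diverges. Conversely, let $F(r)$ be one of $m(B_r)$, $\max_{k\le r}m(S_k)$, $\cp(B_r)$, $\partial B(r)$. Let $f:\N\to(0,\infty)$ be non-decreasing and such that the corresponding series converges with $f$ in place of $F$. Then there is a stochastically incomplete antitree with $F(r)\le f(r)$ for all large $r$.
\end{theorem}

\begin{proof}
Let $\delta\le K$ and let the graph be stochastically incomplete. Apply Theorem~\ref{t:occupation} with $\al=1$, so that $\sum_r\tau_r<\infty$. By (M1), Lemma~\ref{l:hardy} and (M3),
\begin{equation}\label{e:ninth}
\frac19\sum_{r\ge1}\frac{r^2}{m(B_r)}\le\sum_{r\ge0}\frac{\mu_0+\dots+\mu_r}{\mu_r\mu_{r+1}}\le Ka(H)\le K\sum_{r\ge0}\tau_r .
\end{equation}
So the first series converges. The second does too, as $m(B_r)\le2r\max_{k\le r}m(S_k)$.

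By \eqref{e:capacity} and the inequality of arithmetic and geometric means,
\[
\sqrt{\frac r{\cp(B_r)}}\le\sqrt K\,\Big(\prod_{k=0}^{r-1}\sqrt{\tau_k\tau_{k+1}}\Big)^{1/r}.
\]
Carleman's inequality $\sum_r(c_1\cdots c_r)^{1/r}\le e\sum_rc_r$, see \cite{HLP}, shows that the third series converges. By \eqref{e:NW} and the Cauchy--Schwarz inequality,
\[
\sqrt{\frac r{\cp(B_r)}}\ge\sum_{r<k\le2r}\frac1{\sqrt{\partial B(k)}} .
\]
On summing over $r$, each $k$ appears $\lfloor k/2\rfloor$ times. So the fourth series converges.

For the converse, write the four series as $\sum_r\frac1r(r^p/F(r))^{1/q}$, with $(p,q)$ equal to $(3,1)$, $(2,1)$, $(3,2)$ and $(4,2)$, respectively. As $f$ is non-decreasing, the numbers
\[
a_j=\big(2^{pj}/f(2^j)\big)^{1/q},\qquad j\in\N_0,
\]
are summable. So are $\bar a_j=\sum_i2^{-|i-j|}a_i\ge a_j$, which satisfy $\frac12\le\bar a_{j+1}/\bar a_j\le2$. For $\eps>0$ put $t_0=1$ and
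\begin{equation}\label{e:construction}
t_r=\lceil\eps4^j/\bar a_j\rceil\qquad\text{for }2^j\le r<2^{j+1}.
\end{equation}
This sequence is non-decreasing and unbounded, and $\sum_{r\ge1}(r+1)/t_r\le\frac2\eps\sum_j\bar a_j$. Hence \eqref{e:antitree} holds.

On this antitree the four quantities $F(r)$ are at most $2rt_{2r}$, $t_{2r}$, $t_{2r}^2/r$ and $t_{2r}^2$, respectively, the third by \eqref{e:NW}. For large $j$ and $2^j\le r<2^{j+1}$ we have $t_{2r}\le16\eps4^j/a_j$. So in each case
\[
F(r)\le256\,\eps^q\,2^{pj}/a_j^q=256\,\eps^qf(2^j)\le256\,\eps^qf(r).
\]
It remains to take $\eps=1/256$.
\end{proof}

In particular, an unweighted graph is stochastically complete as soon as $|B_r|\le Cr^3$ along some sequence of radii tending to infinity, however sparse. Indeed, each such radius $r$ gives a block $r/2<k\le r$ on which the sum of $k^2/|B_k|$ is bounded below. Whatever the volume, the bound $\partial B(r)\le Cr^4\log^2r$ for large $r$ also suffices.

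Under a mild regularity assumption, Theorem~\ref{t:antitree} becomes explicit even for sequences which are not monotone.

\begin{corollary}\emph{(Prescribed spheres)}
If $s_{r+1}/s_r$ is bounded away from $0$ and $\infty$, then the statements of Theorem~\ref{t:antitree} are equivalent to
\[
\sum_{r\ge1}\Big(r\sum_{k\ge r}\frac1{s_k^2}\Big)^{1/2}<\infty .
\]
\end{corollary}

\begin{proof}
Necessity follows from the capacity test, \eqref{e:NW} and $\partial B(k)\le s_ks_{k+1}$. For sufficiency, take $f(r)=1/\sum_{k\ge r}s_k^{-2}$, $(p,q)=(3,2)$ and $\eps=1$ in \eqref{e:construction}. For the sequence $\min\{s_r,t_r\}$, the $r$-th term of \eqref{e:antitree} is at most $C(r+1)t_r(t_r^{-2}+s_r^{-2})$. The first part is summable as before. The sum of the second part over $2^j\le r<2^{j+1}$ is at most $C'8^j/(\bar a_jf(2^j))\le C'a_j$.
\end{proof}

Since Theorem~\ref{t:occupation} loses no constant, the volume test has an optimal quantitative form.

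\begin{corollary}\label{c:lifetime}\emph{(Volume and lifetime)}
Every unweighted graph satisfies
\[
\E\zeta\ge\frac19\sum_{r=1}^\infty\frac{r^2}{|B_r|},
\]
and $1/9$ cannot be replaced by a larger constant.
\end{corollary}

\begin{proof}
If $\E\zeta<\infty$, then the graph is transient. Theorem~\ref{t:occupation} with $\al=0$ gives \eqref{e:ninth} with $K=1$ and $\sum_r\tau_r=\E\zeta$.

For the antitree with $t_r=\lceil(r+1)^{2+\eps}\rceil$, the mean lifetime is the sum in \eqref{e:antitree}. The ratio of its $r$-th term to $r^2/|B_r|$ tends to $(3+\eps)^{-2}$ as $r\to\infty$, uniformly in $\eps\in(0,1]$. As $\eps\to0$, both sums tend to infinity while their individual terms stay bounded. So the ratio of the sums tends to $1/9$.
\end{proof}

Haeseler, Keller and Wojciechowski \cite{HKW} showed that the threshold for finiteness of $\lmess(\Delta)$ lies at cubic growth. We obtain the best constant.

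\begin{corollary}\label{c:brooks}\emph{(Cubic growth and essential spectrum)}
Every unweighted graph satisfies
\[
\lmess(\Delta)\le\frac{27}4\limsup_{r\to\infty}\frac{|B_r|}{r^3}.
\]
Equality holds for the antitree with $t_r=(r+1)^2$.
\end{corollary}

\begin{proof}
Suppose $|B_r|\le Cr^3$ for large $r$. Since $\partial B(r)\le|S_r||S_{r+1}|$, Lemma~\ref{l:hardy} gives $A_N\ge\frac1{9C}\log N-O(1)$. Also $\log|B_N|\le3\log N+O(1)$. Theorem~\ref{t:spectrum} yields $\lmess(\Delta)\le27C/4$.

For the stated antitree the right hand side is $9/4$. By Taylor expansion, $v(r)=(r+1)^{-3/2}$ satisfies
\[
\Delta v(r)=(r+2)^2\big(v(r)-v(r+1)\big)+r^2\big(v(r)-v(r-1)\big)=\big(\tfrac94+o(1)\big)v(r).
\]
By the Allegretto--Piepenbrink theorem, the Dirichlet restriction of $\Delta$ to $V\setminus B_n$ has bottom of the spectrum at least $\frac94-o(1)$. These bottoms converge to $\lmess(\Delta)$ by \cite[Proposition~18]{KL2}.
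\end{proof}

Finally, we compare Theorem~\ref{t:tests} with the criteria for intrinsic metrics. For unweighted graphs, \cite[Theorem~4.4]{DHLZ} gives stochastic completeness if there is $\rho:V\to[0,\infty)$ with finite sublevel sets such that
\begin{equation}\label{e:intrinsic}
\sup_x\sum_{y\sim x}\min\{1,|\rho(x)-\rho(y)|^2\}<\infty,\qquad
\int_1^\infty\frac{s\,ds}{\log(e+\cp\{\rho<s\})}=\infty .
\end{equation}
This contains the criteria of \cite{Fo,HKS,GHHS2}.

\begin{example}\label{ex:intrinsic}
Let $r_0=0$ and $r_j=2^{2^j}$ for $j\ge1$. Take the antitree with $t_r=r_j^2$ for $r_{j-1}<r\le r_j$. Then $|B_{r_j}|\le2r_j^3$. So the volume test applies to this graph, and to all of its infinite connected subgraphs containing the root. We show that no function $\rho$ on the antitree satisfies \eqref{e:intrinsic}.

Let the supremum in \eqref{e:intrinsic} be at most $C$. Call an edge from $x\in S_r$ to $y\in S_{r+1}$ \emph{short} if $|\rho(x)-\rho(y)|^2\le2C/t_{r+1}$. Once $t_{r+1}>2C$, at least half of the edges from $x$ to $S_{r+1}$ are short. Following short edges, we find $x_j\in S_{r_j}$ with $\rho(x_j)<C'j$ for all large $j$.

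Send a unit flow outward from $x_j$, splitting it evenly among the short edges at each vertex. An edge leaving $x_j$ carries at most $2/r_{j+1}^2$. For $k>r_j$, an edge from $S_k$ to $S_{k+1}$ carries at most $4/(t_kt_{k+1})$. The energy of the flow is thus at most $2r_{j+1}^{-2}+4\sum_{i>j}r_i^{-3}\le1/r_j$. By Thomson's principle \cite{LP}, $\cp\{\rho<C'j\}\ge2^{2^j}$, and the integral in \eqref{e:intrinsic} converges. As only short edges were used, the same holds for the truncated capacity of \cite[Theorem~4.2]{DHLZ}.
\end{example}

\appendix
\section{A discrete Hardy inequality}\label{s:appendix}

For an increasing function $T$ with $T(0)=0$, the weighted Hardy inequality with exponent $3$ \cite{HLP}, applied to the inverse of $T$, leads to $\int T/(T')^2\,dr\ge\frac19\int r^2/T\,dr$. We need a discrete version with the same constant.

\begin{lemma}\label{l:hardy}
Let $t_0,t_1,\dots$ be positive real numbers and $T_r=t_0+\dots+t_r$. Then, for $N\ge4$,
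\[
\sum_{r=0}^N\frac{T_r}{t_rt_{r+1}}\ge\frac19\sum_{n=1}^{N-1}\frac{n^2}{T_n}.
\]
\end{lemma}

\begin{proof}
Let $f_r=T_r/(t_rt_{r+1})$ and $y_r=1/T_r$. Note that $f_0=1/t_1\ge y_1$. For $r\ge1$ put $y=y_{r+1}$, $p=y_{r-1}-y_r$ and $q=y_r-y_{r+1}$. Then
\[
f_r=\frac{y_{r-1}y_ry_{r+1}}{pq}=\frac{(y+p+q)(y+q)y}{pq}\ge\frac{y^3}{pq}+\frac{2y^2}p+\frac{y^2}q+y .
\]
For $s\ge0$, the inequality of arithmetic and geometric means gives
\[
\frac{y^3}{pq}\ge3s^2y-s^3p-s^3q,\qquad\frac{y^2}p\ge2sy-s^2p,\qquad\frac{y^2}q\ge2sy-s^2q .
\]
Taking $s=j/3$ with $j=r-1$, we get
\[
27f_r\ge(j^3+12j^2+54j+27)\,y_{r+1}+3j^2\,y_r-(j^3+6j^2)\,y_{r-1}.
\]
Add these inequalities for $1\le r\le N$ to $27f_0\ge27y_1$. The coefficient of $y_0$ is $0$, that of $y_1$ is $20$, and those of $y_N$ and $y_{N+1}$ are positive. For $2\le n<N$, the coefficient of $y_n$ is $3n^2+12n-38$, which exceeds $3n^2$ when $n\ge4$. Hence
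\[
27\sum_{r=0}^Nf_r\ge3\sum_{n=1}^{N-1}n^2y_n+17y_1-14y_2-2y_3 .
\]
Since $y_1\ge y_2\ge y_3$, the lemma follows.
\end{proof}

\end{document}
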